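# Regularity of Green functions with a pole along a complex subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pluricomplex Green function of Lárusson and Sigurdsson with a logarithmic pole along a complex subspace. The subspace may be singular, nonreduced, of any codimension, and in any position relative to the boundary. Away from the subspace, the Green function is Hölder continuous up to the boundary on every domain with uniform Hölder barriers, in particular on pseudoconvex domains of finite type. On strongly pseudoconvex domains it has the optimal regularity $C^{1,1}$. On the other hand, on a B-regular domain, the Green function of a hyperplane can be discontinuous, even on a set which is not pluripolar.

## 1. Introduction

Given a nonnegative function $\alpha$ on a complex manifold $X$, write
$$\mathcal F_\alpha=\{u\in \operatorname{PSH}(X)\,;\,u\le 0,\ \nu_u\ge\alpha\},\qquad G_\alpha=\sup\mathcal F_\alpha,$$
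where $\nu_u$ is the Lelong number of $u$. The supremum itself belongs to $\mathcal F_\alpha$ [12, Prop. 5.1]. If $A$ is a complex subspace of $X$ whose ideal sheaf has local generators $f_1,\dots,f_m$, let $\nu_A$ be the Lelong number of $\log\max|f_i|$. Then $G_A=G_{\nu_A}$ is the Green function with a pole along $A$, introduced by Lárusson and Sigurdsson [13]. As in their Main Theorem, we take $X$ to be a relatively compact domain in a connected Stein manifold $Y$, and $A=B\cap X$ for a complex subspace $B\ne Y$ of $Y$.

When $A$ is finite, $G_A$ is continuous on hyperconvex domains, by work of Demailly [8] and Lelong [14]. On strongly pseudoconvex domains it is $C^{1,1}$ away from the poles, by work of Guan [9] and Błocki [2, 3]. Coman [6] showed that it is not $C^2$ for two poles in the ball. McCleerey [15] has $C^{1,1}$ results for envelopes whose analytic singularities avoid the boundary.

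Much less is known when $B$ meets $\partial X$. A *strong barrier* at $p\in\partial X$ is a plurisubharmonic function on $X$ which tends to $0$ at $p$ and has negative supremum outside each neighbourhood of $p$. A bounded domain in $\mathbb C^n$ is *B-regular* if and only if every boundary point has one [18].

The Main Theorem of [13] ends by asserting that if every boundary point has a strong barrier and $B$ is a principal divisor, then the discontinuities of $G_A$ form a pluripolar set. Continuity was left open, and an erratum later pointed out a gap in the proof of the assertion. Nguyen [16] proved continuity for certain unions of hyperplanes, and found a discontinuous Green function on a hyperconvex domain which is not B-regular. The closest earlier result is due to Dao, Nguyen and Tran [7]. They prove continuity for reduced principal divisors on B-regular domains admitting a "sectorial inward deformation", for example convex B-regular domains. To our knowledge, continuity was not known on general strongly pseudoconvex domains, even for hypersurfaces.

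Embed $Y$ as a closed submanifold of $\mathbb C^N$ and use the euclidean distance. We say that $X$ has *uniform Hölder barriers* of exponent $\beta\in(0,1]$ if there are $C,\kappa>0$ and functions $v_p\in\operatorname{PSH}(X)$, $p\in\partial X$, with
$$-C|x-p|^\beta\le v_p(x)\le-|x-p|^\kappa,\qquad x\in X.\tag{1.1}$$
If $\rho$ is $\beta$-Hölder on $\overline X$, vanishes on $\partial X$, and $\rho-|x|^2$ is plurisubharmonic on $X$, then we can take $v_p=\rho-|x-p|^2$. Strongly pseudoconvex domains have such a $\rho$ with $\beta=1$. Smoothly bounded pseudoconvex domains of finite type in $\mathbb C^n$ have one for some $\beta>0$, by [5] and [10, Thm. 2.1].

We prove the following.

**Main Theorem.** *Let $X$, $Y$, $A$ and $B$ be as above, and set $G_A=0$ on $\partial X\setminus B$.*

*If $X$ has uniform Hölder barriers of exponent $\beta$, then $G_A:X\to[-\infty,0]$ is continuous, and $G_A$ is locally $\beta$-Hölder on $\overline X\setminus B$.*

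*If $X$ is strongly pseudoconvex with $C^{2,1}$ boundary, then $G_A$ is locally $C^{1,1}$ on $\overline X\setminus B$.*

*If $X$ is a convex domain in $\mathbb C^n$ and $B$ is the divisor of $f$, then $G_A-\log|f|$ is continuous on $X$.*

*There is a B-regular domain in $\mathbb C^2$ on which the Green function of a hyperplane is discontinuous. There is one in $\mathbb C^3$ on which the set of discontinuities is not pluripolar.*

The second statement is optimal by Coman's example. The last one answers the continuity question of [13] in the negative, and shows that the gap mentioned above cannot be filled. The example in $\mathbb C^2$ also shows that the first statement fails if $C$ in (1.1) is allowed to depend on $p$. We do not know whether $G_A$ is continuous on every smoothly bounded B-regular domain.

In Section 2 we prove the first two statements for a larger class of weights $\alpha$. In Section 3 we turn to divisors. We prove a result containing both the third statement and the continuity theorem of [7], and then construct the examples.

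The comparison of an envelope with its translates goes back to Walsh [20], and its use for second differences to Bedford and Taylor [1]. Perturbations of the identity which fix finitely many poles were used by Herbort [11] and Błocki [3]. Here we use perturbations which agree with the identity to high order along $B$. This compensates for the degeneration of the boundary estimates at $B\cap\partial X$.

## 2. Green functions with poles in the zero set of a holomorphic map

Let $X$ be a relatively compact domain in $Y\subset\mathbb C^N$, and let $\delta$ be the distance to $\partial X$. We write $B(x,r)$ for an open ball. Let $f=(f_1,\dots,f_m)\not\equiv0$ be holomorphic on $X$ and Hölder continuous on $\overline X$, with exponent $\gamma$. We normalize $f$ so that $|f|=\max|f_i|\le 1$, and let $Z$ be its zero set in $\overline X$. Throughout this section,
$$0\le\alpha\le\nu_{\log|f|},\qquad G=G_\alpha .$$
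Thus $\alpha=0$ outside $Z$, and $\log|f|\le G\le0$. The function $G$ is maximal on $X\setminus Z$ [13, Prop. 2.3]. The letters $c,C,K$ denote positive constants which may change from line to line.

By Cartan's Theorem A, finitely many holomorphic functions on $Y$ generate the ideal sheaf of $B$ near $\overline X$. Hence $G_A$ is of this form, with $Z=B\cap\overline X$. Replacing the generators by their powers, we see that every bounded weight supported in $A$ is covered too.

**2.1. Lemma.** *If $X$ has uniform Hölder barriers of exponent $\beta$, then*
$$G\ge -C\delta^\beta|f|^{-K}\qquad\text{on }X\setminus Z.$$

*Proof.* Let $x\in X\setminus Z$ and $a=|f(x)|$. Put $r=ca^{1/\gamma}$, where $c$ is independent of $x$ and so small that $|f|\ge a/2$ on $X\cap B(x,3r)$. On this set, $\log|f|>-2/a$. If $\delta(x)\ge r$, then $G(x)\ge-2a^{-1}r^{-\beta}\delta(x)^\beta$, as required.

Otherwise, take $p\in\partial X$ with $|x-p|=\delta(x)<r$, and let $M=2a^{-1}r^{-\kappa}$. Then $Mv_p(y)<\log|f(y)|$ when $r\le|y-p|<2r$. The function which equals $\max\{\log|f|,Mv_p\}$ on $X\cap B(p,2r)$ and $\log|f|$ elsewhere is therefore plurisubharmonic. It equals $\log|f|$ near $Z$, so it belongs to $\mathcal F_\alpha$. Hence $G(x)\ge Mv_p(x)\ge-CM\delta(x)^\beta$. ∎

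**2.2. Lemma.** *Let $\Phi_1,\dots,\Phi_l:X\to Y$ be holomorphic maps fixing every point of $Z\cap X$. Set $\Omega=\bigcap\Phi_i^{-1}(X)$ and $u=\frac1l\sum G\circ\Phi_i$ on $\Omega$. Let $W$ be an open subset of $X$ containing $X\setminus\Omega$, and let $\eta\ge0$. If $u\le G+\eta$ on $\Omega\cap W$, then $u\le G+\eta$ on $\Omega$.*

*Proof.* Define $w=\max\{G,u-\eta\}$ on $\Omega$ and $w=G$ on $W$. The definitions agree on the overlap, so $w\in\operatorname{PSH}(X)$, and $w\le0$. Let $p\in Z\cap X$. Then $p\in\Omega$ and $|\Phi_i(x)-p|\le C|x-p|$ near $p$, so $\nu_{G\circ\Phi_i}(p)\ge\nu_G(p)\ge\alpha(p)$. It follows that $\nu_w(p)\ge\alpha(p)$. Thus $w\in\mathcal F_\alpha$, and $w\le G$. ∎

We now describe the maps to which the lemma will be applied. There is a holomorphic retraction $\sigma$ from a neighbourhood of $Y$ in $\mathbb C^N$ onto $Y$ [19]. Let $k\ge1$ be an integer and let $h$ be one of the functions $f_1^k,\dots,f_m^k$. For $\tau\in\mathbb C^N$ with $|\tau|\le\tau_0$, where $\tau_0>0$ is small, set
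$$\Phi_\tau(x)=\sigma(x+h(x)\tau),\qquad x\in X.$$
This map fixes $Z\cap X$, and $|\Phi_\tau(x)-x|\le C_0|h(x)||\tau|$. If $\Phi_\tau(x)\notin X$, then the path $\Phi_{t\tau}(x)$, $0\le t\le1$, meets $\partial X$, so $0<\delta(x)\le C_0|h(x)||\tau|$. Consequently, the open set
$$W_\tau=\{x\in X\,;\,\delta(x)<2C_0|h(x)||\tau|\}\subset X\setminus Z$$
contains every point which $\Phi_\tau$ or $\Phi_{-\tau}$ maps out of $X$.

**2.3. Theorem.** *If $X$ has uniform Hölder barriers of exponent $\beta$, and $G$ is extended by zero to $\partial X\setminus Z$, then*
$$|G(x)-G(y)|\le\frac{C|x-y|^\beta}{\min\{|f(x)|,|f(y)|\}^{K}},\qquad x,y\in\overline X\setminus Z.$$

*Proof.* Choose $k$ so that $k\beta$ is at least the exponent $K$ of Lemma 2.1. Then $G\ge-C|\tau|^\beta$ on $W_\tau$. Since $G\circ\Phi_\tau\le0$, Lemma 2.2 gives
$$G\circ\Phi_\tau\le G+C|\tau|^\beta\qquad\text{on }\Phi_\tau^{-1}(X).$$
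Given $x,y\in X\setminus Z$, choose $h$ with $|h(x)|=|f(x)|^k$, and put $\tau=(y-x)/h(x)$. If $|\tau|\le\tau_0$, then $\Phi_\tau(x)=y$, so
$$G(y)-G(x)\le C|x-y|^\beta|f(x)|^{-k\beta}.$$
If $|\tau|>\tau_0$, then
$$G(y)-G(x)\le-\log|f(x)|\le|f(x)|^{-1}\le\tau_0^{-\beta}|x-y|^\beta|f(x)|^{-k\beta-1}.$$
Interchanging $x$ and $y$, we get the estimate on $X\setminus Z$. It extends to $\overline X\setminus Z$ by Lemma 2.1. ∎

Since $G_A$ is upper semicontinuous and equals $-\infty$ on $A$, the first statement of the Main Theorem follows.

For second derivatives we need a local boundary estimate whose constant grows only polynomially with the data. The first half of its proof is a finite difference version of the barrier argument for mixed derivatives in [4].

**2.4. Lemma.** *Let $\rho$ be a real function on the unit ball in $\mathbb C^n$ such that $\rho-|z|^2$ is plurisubharmonic, $\rho(0)=0$, $\|\rho\|_{C^{2,1}}\le M$, and $|\nabla\rho(0)|\ge1/M$. Let $\Lambda\ge2$, and let $u$ be a maximal plurisubharmonic function on $D=\{|z|<1/\Lambda,\ \rho<0\}$ which has Lipschitz constant at most $\Lambda$ and satisfies*
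$$\Lambda\rho\le u\le\rho/\Lambda.$$
*Then for every $t>0$ there is $a\in[1/\Lambda,\Lambda]$ such that*
$$|u-a\rho|\le C\Lambda^7t^2\qquad\text{on }D\cap B(0,t),$$
*where $C$ depends only on $M$ and $n$.*

*Proof.* All constants in this proof depend only on $M$ and $n$. Extend $u$ continuously to $\overline D$. We use maximality in the following form: if $\Omega\subset D$ is open, $v\in\operatorname{PSH}(\Omega)\cap C(\overline\Omega)$, and $v\le u$ on $\partial\Omega$, then $v\le u$ on $\Omega$.

Let $r=c/\Lambda$, with $c<1/11$ small. There is a unit vector $e$ with $|\partial\rho(z)e|\ge c_1$ on $B(0,2r)$, where $c_1>0$ does not depend on $c$. Here $\partial\rho(z)$ is viewed as a complex linear form.

We first show that, with $L=C\Lambda^3$,
$$|u(x)-u(y)|\le L|\rho(x)||x-y|\quad\text{if }x,y\in D\cap B(0,2r)\text{ and }\rho(x)=\rho(y).\tag{2.1}$$
Put $\varepsilon=|x-y|$ and consider the complex affine map
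$$T(z)=y+(z-x)+\frac{(\partial\rho(x)-\partial\rho(y))(z-x)}{\partial\rho(y)e}\,e.$$
We have $\|T'-I\|\le C\varepsilon$, and $|T(z)-z|\le2\varepsilon$ on $\overline B(x,r)$. In particular, $T$ maps this ball into $B(0,1/\Lambda)$. The function $\rho\circ T-\rho$ and its differential vanish at $x$. Its second derivatives are $O(\varepsilon)$, since $\rho$ is $C^{2,1}$. Hence
$$|\rho(T(z))-\rho(z)|\le C\varepsilon|z-x|^2,\qquad z\in\overline B(x,r).$$

Let $\Omega=\{z\in B(x,r)\,;\,\rho(z)<0,\ \rho(T(z))<0\}$, and let $z\in\partial\Omega$. There are three cases.

1. If $\rho(z)=0$, then $u(T(z))-u(z)\le0$.
2. If $\rho(T(z))=0$, then $u(T(z))-u(z)\le\Lambda|\rho(z)|\le C\Lambda\varepsilon|z-x|^2$.
3. If $|z-x|=r$, then $u(T(z))-u(z)\le2\Lambda\varepsilon=2c^{-2}\Lambda^3\varepsilon|z-x|^2$.

Therefore
$$u\circ T+L\varepsilon(\rho-|z-x|^2)\le u$$
on $\partial\Omega$, and by maximality on $\Omega$. At $z=x$ this reads $u(y)-u(x)\le L\varepsilon|\rho(x)|$, and (2.1) follows by symmetry. We may assume that $L\ge\Lambda/r$.

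If $t\ge r/(8M^2)$, then the lemma holds with $a=1$, since $|u-\rho|\le\Lambda Mt\le C\Lambda^2t^2$ on $D\cap B(0,t)$. Suppose that $t<r/(8M^2)$, and put $s=2Mt$. On the inner normal at $0$ there is a point $x$ with $\rho(x)=-s$ and $|x|\le4M^2t<r/2$. Set
$$a=u(x)/\rho(x),\qquad\Omega'=\{z\in B(x,r)\,;\,-s<\rho(z)<0\}.$$
Then $\Omega'$ contains $D\cap B(0,t)$, and
$$|u-a\rho|\le Ls|z-x|\qquad\text{on }\partial\Omega'.\tag{2.2}$$
Indeed, where $\rho=0$ the left side vanishes, where $\rho=-s$ this is (2.1), and where $|z-x|=r$ the left side is at most $\Lambda s$.

Since $Ls|z-x|\le a|z-x|^2+L^2s^2/a$, maximality and (2.2) give
$$u\ge a(\rho-|z-x|^2)-\Lambda L^2s^2\qquad\text{on }\Omega'.\tag{2.3}$$
For the opposite bound, note that the Levi form of $\rho^2$ in the direction $e$ is at least $2c_1^2-C|\rho|\ge c_1^2$ on $\Omega'$, because $c$ is small. Since $a\le L$, the function
$$u-a\rho-L(s^2+|z-x|^2)+C_1L(\rho^2-s^2)$$
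is subharmonic on the intersection of $\Omega'$ with each complex line parallel to $e$, if $C_1$ is large enough. By (2.2) it is nonpositive on $\partial\Omega'$, and hence on $\Omega'$. Thus
$$u-a\rho\le L|z-x|^2+(1+C_1)Ls^2\qquad\text{on }\Omega'.\tag{2.4}$$
On $B(0,t)$, both $s$ and $|z-x|$ are at most $Ct$, so (2.3) and (2.4) prove the lemma. ∎

The next result contains the second statement of the Main Theorem. Derivatives are measured in a fixed finite system of charts covering $\overline X$.

**2.5. Theorem.** *Suppose that $X=\{\rho<0\}$, where $\rho$ is a strictly plurisubharmonic $C^{2,1}$ function on a neighbourhood of $\overline X$, and $d\rho\ne0$ on $\partial X$. Then $G$ is locally $C^{1,1}$ on $\overline X\setminus Z$, and*
$$|\nabla G|+|\nabla^2G|\le C|f|^{-K}\qquad\text{almost everywhere on }X.$$

*Proof.* We may assume that $G\not\equiv0$, so $G<0$. Since $G$ is subharmonic in local coordinates and $\partial X$ is $C^2$, the Hopf lemma gives $G\le c\rho$ on $X$. Lemma 2.1 and Theorem 2.3 hold with $\beta=1$, and $\delta$ is comparable to $|\rho|$.

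By rescaling and translating finitely many charts, we obtain a coordinate unit ball centred at each $p\in\partial X$, with bounds independent of $p$. After multiplication by a constant, $\rho$ satisfies the hypotheses of Lemma 2.4 in all these charts, with the same $M$.

For $x\in X\setminus Z$, put $\Lambda=C_2|f(x)|^{-K_2}$, with large constants $C_2$ and $K_2$. Suppose that $\delta(x)\le1/\Lambda$, and let $p$ be a boundary point nearest to $x$. By the Hölder continuity of $f$, we have $|f|\ge|f(x)|/2$ on the part of $X$ in the coordinate ball of radius $1/\Lambda$ at $p$. By the estimates just listed, $G$ satisfies the hypotheses of Lemma 2.4 there.

Take $k\ge4K_2$ in the definition of $\Phi_\tau$. Let $x\in W_\tau$ be such that $\Phi_{\pm\tau}(x)\in X$, and put $t=|h(x)||\tau|$. Then $\Lambda t\le C_2\tau_0$. If $\tau_0$ is small enough, it follows that $\delta(x)\le1/\Lambda$, and that $x$ and $\Phi_{\pm\tau}(x)$ lie in a coordinate ball of radius $Ct<1/\Lambda$ at $p$. By Lemma 2.4, $G$ differs from $a\rho$ by at most $C\Lambda^7t^2$ at these three points, for one number $a\in(0,\Lambda]$. As $\rho\circ\sigma$ is $C^2$, we get
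$$G(\Phi_\tau(x))+G(\Phi_{-\tau}(x))-2G(x)\le C\Lambda^7t^2\le C|f(x)|^{2k-7K_2}|\tau|^2\le C|\tau|^2.$$

By Lemma 2.2, the bound $C|\tau|^2$ holds wherever the left side is defined. Choosing $h$ with $|h(x)|=|f(x)|^k$, we conclude that
$$G(\sigma(x+\xi))+G(\sigma(x-\xi))-2G(x)\le C|f(x)|^{-2k}|\xi|^2\tag{2.5}$$
for $x\in X\setminus Z$ and all small $\xi\in\mathbb C^N$. The required smallness is locally uniform in $x$.

Let $\iota$ be the inverse of one of our charts, and let $g=G\circ\iota$. If $x=\iota(z)$ and $\xi=\iota'(z)\eta$, then $\sigma(x\pm\xi)=\iota(z\pm\eta)+O(|\eta|^2)$. Hence (2.5) and the Lipschitz estimate of Theorem 2.3 give
$$g(z+\eta)+g(z-\eta)-2g(z)\le C|f(x)|^{-K}|\eta|^2$$
for small $\eta$. So in the sense of distributions, the second derivative of $g$ in each real unit direction is at most $C|f|^{-K}$ outside $Z$. Since $\Delta g\ge0$, it is also at least $-(2n-1)C|f|^{-K}$, where $n=\dim X$. Polarization bounds the mixed derivatives. Finally, since $\partial X$ is $C^2$, the gradient of $G$ extends to a locally Lipschitz map on $\overline X\setminus Z$. ∎

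**2.6. Remark.** Rashkovskii and Sigurdsson [17] define another Green function, replacing the condition $\nu_u\ge\nu_A$ by the local bound $u\le\log|f|+O(1)$. They prove that it belongs to its defining class. Theorems 2.3 and 2.5 hold for this function with the same proofs. Indeed, $|f\circ\Phi_\tau|\le C|f|$ near each point of $A$, so the function $w$ in Lemma 2.2 is still a competitor.

## 3. The Green function with a pole along a divisor

In this section, $X$ is a bounded domain in $\mathbb C^n$, and $A$ is the divisor in $X$ of a function $f$ which is holomorphic near $\overline X$ and not identically zero on $X$. By [13, Prop. 3.2], which is not affected by the erratum,
$$v=G_A-\log|f|$$
extends to a plurisubharmonic function on $X$. It is the largest plurisubharmonic minorant of $-\log|f|$, since $u+\log|f|\in\mathcal F_{\nu_A}$ for every such minorant $u$.

**3.1. Theorem.** *Let $V$ be an open set containing $\partial X\cap f^{-1}(0)$. Let $(x,\tau)\mapsto S_\tau(x)$ be a holomorphic map $X\times\{|\tau|<t_0\}\to\mathbb C^n$ with $S_0=\operatorname{id}$. Suppose there are $C,q\ge1$ such that for all small real $t>0$,*
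$$S_t(X)\subset X,\qquad|S_t-\operatorname{id}|\le Ct\ \text{ on }X,\qquad\delta\circ S_t\ge t^q\ \text{ on }X\cap V.$$
*If $X\subset V$, or if $X$ is B-regular, then $v$ is continuous on $X$.*

For convex $X$, take $V=\mathbb C^n$ and $S_\tau(x)=x+\tau(x_0-x)$ with $x_0\in X$. This gives the third statement of the Main Theorem. The sectorial inward deformations of [7] also satisfy the hypotheses. The reducedness, linear depth and finite-order escape conditions imposed there are not needed, and we obtain continuity of $v$ across $A$.

*Proof.* We may assume that $s=-\log|f|\ge1$ on $X$. Then $0\le v\le s$. Near any point of $\overline X$, in suitable unitary coordinates, $f$ is a unit times a monic polynomial in $z_1$, say of degree $d$. The mean of $\log|f|$ over a small circle of radius $r$ in the $z_1$-direction is then at least $d\log r-C$. The submean inequality and compactness give
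$$v\le C(1+|\log\delta|)\qquad\text{on }X.\tag{3.1}$$

If $X\subset V$, let $u_t=(v*\chi_t)\circ S_t$, where $\chi_t$ is a radial smoothing kernel supported in $B(0,t^q/2)$. Otherwise, let $u_t=v\circ S_t$. In both cases $u_t$ is plurisubharmonic, and $u_t\ge v\circ S_t$. There is $M\ge1$ such that, for small $t$,
$$u_t\le M\log(1/t)\qquad\text{on }X.\tag{3.2}$$
On $X\cap V$, this follows from (3.1). On $\overline X\setminus V$, the continuous function $\delta+|f|$ has a positive minimum, so (3.1) and $v\le s$ bound $u_t$ on $X\setminus V$ independently of $t$.

Let $R_t=\{t^M<|f|<t^{1/2}\}$. By (3.2), $u_t\le2Ms$ on $R_t$, and $u_t\le s$ where $|f|\le t^M$. Where $|f|\ge t^{1/2}$, we have $u_t\le s+Ct^{1/2}$, because $v\le s$ and $f$ is Lipschitz.

Fix $x\in X$ and an integer $l\ge1$. The function $\tau\mapsto v(S_\tau(x))$ is subharmonic near $0$, and a segment is not thin at its end point. Hence $\limsup_{t\to0+}u_t(x)\ge v(x)$. We can therefore choose small $t_1,\dots,t_l>0$ such that the sets $R_{t_i}$ are disjoint, $Ct_i^{1/2}\le1/l$, and $u_{t_i}(x)\ge v(x)-1/l$. Then
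$$u=\frac{u_{t_1}+\dots+u_{t_l}}{l+1+2M}\le s,\qquad u(x)\ge\frac{l\,v(x)-1}{l+1+2M}.$$

If $X\subset V$, then $u$ is a continuous minorant of $v$. In the B-regular case, (3.2) shows that $u\le\min\{s,j\}$ for some $j$. Using the barriers, we see that the largest plurisubharmonic minorant of $\min\{s,j\}$ has boundary limits $\min\{s,j\}$. It is therefore continuous by Walsh's theorem ([20], [13, Lemma 3.8]), and it lies between $u$ and $v$.

Letting $l\to\infty$, we see in both cases that $v$ is a supremum of continuous functions. Being also upper semicontinuous, it is continuous. ∎

We finish by showing that B-regularity alone is not enough. (For a different counterexample concerning envelopes of unbounded functions on a B-regular domain, see [21].) In both examples, $w$ is the last coordinate, $f=w$, and
$$F(z)=ze^{-1/z},\qquad y=w-F(z),\qquad\Delta=\{2|z|^2<\operatorname{Re}z\}=\{\operatorname{Re}(1/z)>2\}.$$
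With $F(0)=0$, the function $F$ is continuous on $\{\operatorname{Re}z\ge0\}$, and $|F(z)|\le|z|$ there. Replacing $w$ by $y$ is thus a holomorphic change of coordinates for $\operatorname{Re}z>0$, and a homeomorphism for $\operatorname{Re}z\ge0$.

**3.2. Example.** On $\{(z,w)\in\mathbb C^2\,;\,\operatorname{Re}z>0\}$, set
$$u=\sum_{j\ge1}2^{-j}\log\frac{|y+e^{-j}z|}2,\qquad\chi=|y|\,e^{\operatorname{Re}(1/z)+u}.$$
These functions are plurisubharmonic. They are smooth outside the closed set $\Sigma$ formed by the curves $y=0$ and $y=-e^{-j}z$, $j\ge1$. Since $\chi$ is nonnegative, upper semicontinuous and zero on $\Sigma$, it is continuous. Let
$$\psi_0=|z|^2+|y|^2-\operatorname{Re}z,\qquad\psi=\psi_0+\chi,$$
and let $X$ be the component of $\{\psi<0\}$ containing the disc $\{z\in\Delta,\ y=0\}$. On $X$ we have $|z|,|y|,\chi<1$ and $u<0$.

Let $p\in\partial X$. If $\operatorname{Re}z(p)=0$, then $p=0$, and $-\operatorname{Re}z\le-(|z|^2+|w|^2)/3$ is a strong barrier. Otherwise $\psi(p)=0$. If $p\notin\Sigma$, then
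$$\psi-|z-z(p)|^2-|y-y(p)|^2$$
is a strong barrier. If $p\in\Sigma$, we use $\psi_0$ in place of $\psi$. Hence $X$ is B-regular. Each of these barriers is bounded, and smooth near $p$. So a multiple of it satisfies (1.1) with $\beta=1$, $\kappa=2$, and $C$ depending on $p$.

On $X$ we have $|w|e^{\operatorname{Re}(1/z)+u}\le|z|+\chi<2$, so
$$G_A\ge\log|w|+\operatorname{Re}(1/z)+u-\log2.$$
For real $z\in(0,1/2)$, this gives
$$G_A(z,F(z))\ge2\log z-4.\tag{3.3}$$

The discs $D_j=\{z\in\Delta,\ y=-e^{-j}z\}$ lie in $\{\psi<0\}$, and hence in $X$ for large $j$. Parametrize $D_j$ by $\zeta=1/z-2$ in the right half-plane. On $D_j$, the function $w=z(e^{-1/z}-e^{-j})$ vanishes at $\zeta=b+2\pi ik$, $k\in\mathbb Z$, where $b=j-2$. The restriction of $G_A$ has Lelong number at least $1$ at these points. By the Riesz representation formula, its value at $\zeta=a>0$ is at most
$$\sum_{k\in\mathbb Z}\log\left|\frac{a-b-2\pi ik}{a+b-2\pi ik}\right|\le-\sum_{k\in\mathbb Z}\frac{2ab}{(a+b)^2+4\pi^2k^2}=-\frac{ab}{a+b}\coth\frac{a+b}2 .$$
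The right side tends to $-a$ as $j\to\infty$. So for $z\in(0,1/2)$, the lower limit of $G_A$ at $(z,F(z))$ is at most $2-1/z$. By (3.3), $G_A$ is discontinuous at this point when $z$ is small.

**3.3. Example.** We now work in $\mathbb C^3$, with coordinates $(z,\zeta,w)$. Let $E\subset[0,1]$ be the middle-thirds Cantor set, which is not polar. Let $c_j$, $j\ge1$, be the midpoints of the removed intervals, and let $d_j$ be their half-lengths. The distance from $c_j$ to $E$, and to every other $c_i$, is at least $d_j$. Every point of $E$ is the limit of a subsequence of $(c_j)$. Put $t_j=2^{-j}d_j^4$, and choose $\varepsilon_j>0$ with $\sum\varepsilon_j\log(4/d_j)\le1$.

On $W=\{(z,\zeta)\,;\,\operatorname{Re}z>(\operatorname{Im}\zeta)^2\}$, define
$$q_j=z+(\zeta-c_j)^2,\qquad\lambda_j=\operatorname{Re}\Big(\frac1{q_j+t_j}-\frac1{q_j}\Big),\qquad u_j=\varepsilon_j\log\frac{|\zeta-c_j|}4,$$
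and
$$u=\sum_ju_j,\qquad\varphi=\operatorname{Re}\frac1z+\sum_j\max\{u_j,\lambda_j\}.$$
We have
$$\operatorname{Re}q_j=\operatorname{Re}z-(\operatorname{Im}\zeta)^2+(\operatorname{Re}\zeta-c_j)^2>0,\qquad|\lambda_j|\le t_j/(\operatorname{Re}q_j)^2.$$
The series defining $\varphi$ therefore converges locally uniformly, so $\varphi$ is continuous and plurisubharmonic on $W$. Where $\zeta=c_j$, its $j$th term is $\lambda_j$, and its $i$th term is at most $2^{-i}$ for $i\ne j$. Hence
$$\varphi\ge\operatorname{Re}\frac1z+u,\qquad\varphi(z,c_j)\le\operatorname{Re}\frac1{z+t_j}+1.\tag{3.4}$$

Let
$$\begin{aligned}\psi_0&=|z|^2+(\operatorname{Im}\zeta)^2+|y|^2-\operatorname{Re}z,\\ \psi_1&=\psi_0+|y|^2e^{2\varphi},\\ \psi_2&=|z|^2+|\zeta|^2+|y|^2-9,\end{aligned}$$
and let $X$ be the subset of $W\times\mathbb C$ where $\psi_1<0$ and $\psi_2<0$. In the coordinates $\xi=(z,\zeta,y)$, it is fibred over a convex set by discs centred at $y=0$. It is thus a bounded domain.

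At each $p\in\partial X$, one of the $\psi_i$ vanishes. This is clear if $p$ lies over $W$. If $p$ lies over $\partial W$, then $0\ge\psi_0(p)=|z(p)|^2+|y(p)|^2$. For the corresponding index $i$, the function $\psi_i-\frac12|\xi-\xi(p)|^2$ is a strong barrier at $p$. So $X$ is B-regular.

On $X$ we have $u\le0$, $|z|<1$ and $|y|e^\varphi<1$. By (3.4), $|w|e^{\operatorname{Re}(1/z)+u}<2$, and so $v\ge\operatorname{Re}(1/z)+u-\log2$. Since $u\ge-1$ for $\zeta\in E$, we get
$$v\ge\operatorname{Re}(1/z)-2\qquad\text{on }X\cap\{\zeta\in E\}.\tag{3.5}$$

Next we bound $v$ from above where $\zeta=c_j$. Let $b_j(z)=e^{-1/(z+t_j)}$, so that $e^{-1/t_j}\le|b_j|\le1$ on $\overline\Delta$. Set
$$P_j(z,\eta)=\big(z,\,c_j,\,F(z)+\eta zb_j(z)\big),\qquad z\in\overline\Delta\setminus\{0\},\quad|\eta|\le1/3.$$
By (3.4) and the inequality $1+e^2<9$,
$$\psi_1(P_j(z,\eta))<2|z|^2-\operatorname{Re}z\le0.\tag{3.6}$$
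Also $\psi_2\circ P_j<0$, so $P_j$ takes values in $X$. As $v\le-\log|w|$, the plurisubharmonic function $g=v\circ P_j+\log|z|$ satisfies
$$g(z,\eta)\le-\log|e^{-1/z}+\eta b_j(z)|.$$

For fixed $z$, one of the circles $|\eta|=1/10$ and $|\eta|=3/10$ has distance at least $1/10$ from the point $-e^{-1/z}/b_j(z)$. The maximum principle in $\eta$ then gives $g\le\log10+1/t_j$ for $|\eta|\le1/10$. For such $\eta$, the subharmonic function $g(\cdot,\eta)$ is therefore bounded above on $\Delta$. On $\partial\Delta\setminus\{0\}$, it is at most $-\log(e^{-2}-1/10)<4$. The maximum principle with one exceptional boundary point now yields a bound independent of $j$:
$$v(P_j(z,\eta))\le4-\log|z|,\qquad z\in\Delta,\quad|\eta|\le1/10.\tag{3.7}$$

Let $\zeta\in E$, $z\in\Delta$ and $|\eta|<1/10$. Along a subsequence with $c_j\to\zeta$, the points $P_j(z,\eta)$ converge to
$$P(z,\zeta,\eta)=\big(z,\,\zeta,\,(1+\eta)F(z)\big).$$
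This point lies in $X$ by (3.6) and the continuity of $\psi_1$, and it is not on $A$. By (3.5) and (3.7), $G_A$ is discontinuous there whenever $z$ belongs to the nonempty open set
$$\Delta'=\{z\in\Delta\,;\,\operatorname{Re}(1/z)+\log|z|>6\}.$$

The set $\Delta'\times E\times\{|\eta|<1/10\}$ is a product of nonpolar sets, so it is not pluripolar. The map $P$ is an automorphism of $\{\operatorname{Re}z>0\}\times\mathbb C^2$. Hence the set of discontinuities of $G_A$ is not pluripolar. This completes the proof of the Main Theorem.
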